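# Heisenberg-Limited Cavity Ramsey Spectroscopy by Counting Superradiant Bursts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atoms coupled with alternating signs to a lossy cavity are subradiant below half excitation and superradiant above it. This protects a Ramsey superposition and allows a fast readout, but the usual sequence is bounded by the standard quantum limit $F=NT^2$ on the Fisher information. We prove that the same setup reaches Heisenberg scaling if bursts are counted before as well as after the interrogation. Only global transverse pulses and a photodetector are used, and the cavity is never switched off. When collective decay is fast and is the only loss, the best Fisher information of any Ramsey protocol is asymptotically $N^2T^2/4$, and we give a protocol that attains it. A second bound includes detector inefficiency, spontaneous emission and dephasing. For short interrogations it gives a gain that grows without limit with $N$, even at small single-atom cooperativity.

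## Introduction

The stability of an atomic clock is ultimately set by quantum noise. For $N$ independent atoms probed for a time $T$, the Fisher information about the transition frequency is at most $NT^2$. Entanglement can raise it to $N^2T^2$ [1]. Optical cavities are a natural means of entangling and reading out large ensembles, but they also open a fast collective decay channel.

Hotter, Ostermann and Ritsch [2] showed how to use this channel, building on protected Ramsey spectroscopy [3]. If the atom-cavity couplings alternate in sign, a transversely driven ensemble stays almost dark until it is inverted. It can therefore evolve freely inside the cavity and announce its final inversion by a superradiant burst. Bohr *et al.* demonstrated this with strontium [4]. The scheme starts from a product state, and the decay commutes with the phase accumulation, so with short pulses $F\le NT^2$.

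Collective decay can also produce entanglement. Closest to our work, Masson and Parkins [5] heralded Heisenberg-scaling states of spin-1 atoms by counting cavity photons. They overcame detector inefficiency by repeating the burst with switchable Raman couplings. Kaubruegger *et al.* [6] used the emission of two separately prepared ensembles to gain a factor $\sqrt N$ in *differential* phase sensing. Heisenberg scaling is known for differential phases with additional interactions or detunings [6,7], and for cavity-length measurements [8]. Dissipative squeezing has been obtained from engineered jump operators [9], multilevel atoms [10] and adaptive homodyne detection, where simulations give a gain near $\sqrt N$ [11].

In this work we obtain Heisenberg scaling for the clock frequency itself, with two-level atoms and the ingredients of Ref. [2] alone, and we determine the optimal constant. The excitation left behind by a burst, which must be removed in Ref. [2], becomes the resource: it is a subradiant number state whose quantum number the burst has just revealed. The heralding and repetition ideas are those of Ref. [5]. We also use number-state interferometry [12], parity readout [13] and Zeno confinement to dark states [14]. The new results are the protocols and Theorems 1 and 2, which are proved in the appendices.

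*Model.* – Atom $j$ has spin $\mathbf s_j$ and couples to a resonant cavity with strength $\chi_jg$, where $\chi_j=\pm1$. The imbalance $d=\frac12\sum_j\chi_j$ may be unknown. We assume $|d|\le c_0\sqrt N$ for a fixed $c_0$, as is typical for randomly assigned signs. Let $\mathbf A$ and $\mathbf B$ be the spins of the two sub-ensembles, with lengths $A$ and $B$. The laser couples to $\mathbf S=\mathbf A+\mathbf B$ and the cavity to $\mathbf D=\mathbf A-\mathbf B$. In the bad-cavity limit the model of Ref. [2] becomes

$$
\dot\rho=-i[\Omega S_x-\delta S_z,\rho]+\gamma\mathcal D[D^-]\rho+\sum_j\big(\Gamma\mathcal D[s_j^-]+\nu\mathcal D[s_j^z]\big)\rho . \tag{1}
$$

Here $\mathcal D[O]\rho=O\rho O^\dagger-\frac12\{O^\dagger O,\rho\}$, and $\gamma=4g^2/\kappa$ for photon loss rate $\kappa$. The detuning $\delta$ is to be estimated, and the laser phase can turn the drive axis away from $x$. Cavity photons are detected with efficiency $\eta$. *Fast* pulses are treated as instantaneous rotations, while *slow* pulses follow Eq. (1).

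We write $F$ for the Fisher information about $\delta$ in the photon record of one run, at the best operating detuning. A statistic $Y\in[-1,1]$ with mean $m(\delta)$ gives $F\ge m'^2/(1-m^2)$. Integration yields

$$
\sqrt F\ \ge\ \frac{|\arccos m(\delta_1)-\arccos m(0)|}{\delta_1}. \tag{2}
$$

The notation $X\lesssim X'$ means $X\le\text{const}\cdot X'$, with a constant independent of $N$, the rates, $\eta$, $T$ and the number of bursts.

*Repeatable Superradiant Counting.* – The operators $\mathbf J=(D_x,D_y,S_z)$ form an angular momentum. With its quantum numbers $J$ and $M$, define

$$
b=J+M,\qquad u=J-M,\qquad\text{so that}\qquad D^+D^-=b(u+1).
$$

Cavity emission conserves $J$ and stops in the dark states, which have $b=0$.

A general pulse changes $J$, because the laser couples to $\mathbf S$. A $\pi$-pulse does not, since the signs $\chi_j$ then contribute only a global phase:

$$
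e^{-i\pi S_x}=\pm e^{-i\pi J_x}.
$$

It maps $|J,-J\rangle$ to $|J,J\rangle$. For $\Gamma=\nu=0$ the ensuing burst contains exactly $2J$ photons and restores the initial state. This is a nondemolition measurement of $J$, and it can be repeated.

A *count* consists of $R$ fast $\pi$-pulses, each followed by a wait $t_b=c_b\ln N/(N\gamma)$, where $c_b$ is a sufficiently large constant. From $n$ detected photons it returns $\hat J=n/(2\eta R)$.

*Ramsey Probing with Heralded Dark States.* – Starting in the ground state, we use the following sequence.

1. Apply a fast pulse of area $\theta$ with a random laser phase, and wait for $t_b$.
2. Count, obtaining $\hat J_0$.
3. Apply a pulse $\alpha$, wait for $T$, apply a pulse $-\alpha$, and wait for $t_b$.
4. Count again, obtaining $\hat J_1$.

Step 2 heralds a thin ring on the Bloch sphere of $\mathbf S$, at polar angle $\theta$ from the south pole. For $\theta+\alpha<\pi/2$ the tilted ring lies in the subradiant hemisphere. A phase $\delta T$ then displaces the ring by about $N\delta T$ quanta, which shows up in $\hat J_1-\hat J_0$.

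**Theorem 1.** *Take fast pulses with $\theta=\alpha=\pi/8$. Let $t_{\rm tot}=T+(2R+2)t_b$ and*

$$
\Lambda=1+\sqrt{\frac{N(1-\eta)}{\eta R}}+N(\Gamma+\nu)t_{\rm tot}+T\sqrt{N\gamma\nu}.
$$

*There are constants $c>0$ and $N_0$, depending only on $c_0$ and $c_b$, such that for $N\ge N_0$ and $\Lambda\le\sqrt N$,*

$$
F\ \ge\ c\,\frac{N^2T^2}{\Lambda^2}. \tag{3}
$$

Without single-atom noise, Eq. (3) gives Heisenberg scaling for every $T$. One burst per count suffices for $\eta=1$, and $R=\lceil N(1-\eta)/\eta\rceil$ bursts suffice for any $0<\eta<1$.

The theorem also covers weak single-atom coupling. Fix $C=\gamma/\Gamma\le1$, let $\nu\lesssim\Gamma$, and choose $T=Rt_b$, so that $T\ge t_{\rm tot}/5$. The single-atom terms in $\Lambda$ are then $\lesssim R\ln N/C$. For $\eta=1$ take $R=1$, and for fixed $\eta<1$ take $R\sim(NC^2/\ln^2N)^{1/3}$. The gain over the standard quantum limit at large $N$ is

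$$
\frac{F}{NT^2}\gtrsim\frac{NC^2}{\ln^2N}\quad(\eta=1),\qquad
\frac{F}{NT^2}\gtrsim\Big(\frac{NC^2}{\ln^2N}\Big)^{1/3}\quad(\eta<1),
$$

where the second constant may depend on $\eta$.

*Optimal Subradiant Probing.* – Protection matters most when the interrogation lasts much longer than a burst. In this regime we can find the optimum.

**Theorem 2.** *Let $\Gamma=\nu=0$, $\eta=1$ and $N\to\infty$, with $N\gamma T/\ln N\to\infty$. Consider protocols made of one undriven period $T$ and other operations of total duration $o(T)$.*

*(a) Every such protocol has $F\le(\frac14+o(1))N^2T^2$. This holds for arbitrary initial states, ancillas and joint measurements of atoms and light.*

*(b) For every $\epsilon>0$, such a protocol with $F\ge(\frac14-\epsilon)N^2T^2$ for large $N$ can be built from the ground state, global transverse pulses and photon counting. Without any feedback, $F\ge(\frac18-\epsilon)N^2T^2$ is reached.*

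The factor $\frac14$ arises because only half of the range of $S_z$ survives the decay.

For part (b) we take $R=1$ and make the two Ramsey pulses slow, $1/T\ll\Omega\ll N\gamma$, so that the atoms remain dark. The signal is the parity $Y=(-1)^{\hat J_1-\hat J_0}$. Its fringe converges to the Bessel function

$$
m=\mathcal J_0(2x),\qquad x=\tfrac12N\delta T\sin\alpha\sin\theta . \tag{4}
$$

Letting $\theta=\alpha$ approach $\pi/4$ gives the constant $\frac18$.

The remaining factor of two comes from interrupting bursts. After a fast $\pi$-pulse we wait for the first click and immediately apply another one. Exactly one more photon follows, and the atoms are dark again. The two waiting times measure $J$ weakly, while the photon number reveals nothing.

Applied repeatedly to a tilted ring, this filter heralds a dark cat state made of two opposite points of the ring. The fringe then approaches $\cos2x$. Cat states from conditional superradiant dynamics were proposed in a different setting in Ref. [15].

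*Conclusions.* – Counting bursts on both sides of the interrogation takes cavity sub- and superradiant Ramsey spectroscopy from the standard quantum limit to Heisenberg scaling. Under collective decay alone it reaches the optimal constant.

These results concern local estimation, within a detuning range of order $\Lambda/(NT)$. They assume an eliminated cavity, couplings of equal magnitude and ideal fast pulses. The constant in Theorem 1 is not optimized, and its gain requires $(\Gamma+\nu)T\ll N^{-1/2}$. In particular, we claim no gain for the numerical parameters of Ref. [2]. Some restriction is unavoidable, since single-atom noise at fixed $T$ excludes Heisenberg scaling [16]. The optimal gain with such noise, and the extension to unequal coupling magnitudes, remain open.

## Appendix A: Counting statistics

Unravel Eq. (1) into quantum jumps. The number of single-atom jumps is stochastically dominated by a Poisson variable of mean $\ell=N(\Gamma+\nu)t_{\rm tot}$. Each such jump changes $J$, $M$, $A$ and $B$ by at most one. Nothing else changes $A$ or $B$.

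Rotate the atoms with $\chi_j=-1$ by $\pi$ about $z$. In this frame the undriven generator, resolved by jump type, is invariant under permutations and $z$-rotations. By Schur–Weyl duality, the operators with these symmetries are the functions of $(J,M)$. Hence $(J,M)$ and the jump record form a classical Markov chain, on which $\pi$-pulses act as $M\to-M$.

**Lemma 1.** *Fix $c>0$, let $\nu\le\gamma\sqrt N$, and take $c_b>4/c$. Consider a wait $t_b$ followed by a count, and restrict averages to histories with $J\ge cN$ throughout. Then $\mathbb E\,b=o(1)$ at the end of each wait, and*

$$
\mathbb E|\hat J-J|\lesssim1+\ell+\sqrt{N(1-\eta)/(\eta R)}
$$

*for the value of $J$ at the beginning or at the end. For $\Gamma=\nu=0$ and any initial state, undriven evolution gives*

$$
\Pr(b>0,\ J\ge cN)\le N(N+1)e^{-c\gamma Nt}. \tag{A1}
$$

*Proof.* Let $V=b/(u+1)$, so that $V\le N$ and $b\le(N+1)V$. A cavity jump sends $(b,u)$ to $(b-1,u+1)$ at rate $\gamma b(u+1)$. Its contribution to the drift of $V$ is

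$$
-\gamma\,\frac{b(2J+1)}{u+2}\le-\gamma JV .
$$

This proves Eq. (A1).

Spontaneous emission cannot increase $b$ or decrease $u$, so it cannot increase $V$. Dephasing conserves $M$. By the Wigner–Eckart theorem, it raises $J$ at a rate $\lesssim\nu N(b+1)(u+1)/J^2$ and lowers it at a rate $\lesssim\nu Nbu/J^2$. These jumps increase $V$ by at most $1/(u+2)$ and $b/[u(u+1)]$, respectively. Together they add $O(\nu V+\nu/N)$ to the drift. Therefore, for large $N$,

$$
\mathbb E\,b\lesssim N^2e^{-c\gamma Nt/2}+\nu/(\gamma N),
$$

which is $o(1)$ at $t=t_b$.

The number of cavity photons in one burst equals $J-b$ before the pulse, plus $J-b$ at the end, minus the number of spontaneous emissions in between. The total emitted number divided by $2R$ thus differs from $J$ by $O(1+\ell)$ on average. At most $NR$ photons are emitted, so binomial detection adds a standard deviation of at most $\frac12\sqrt{N(1-\eta)/(\eta R)}$. ∎

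The first pulse creates a product state in which $M/N$ concentrates at $-\frac12\cos\theta$ and $\langle D_x^2+D_y^2\rangle\le N/2+d^2$. Since $J\ge|M|$ and $\mathbf J^2=D_x^2+D_y^2+S_z^2$, we have $J/N\to\frac12\cos\theta$ in probability. For $\ell\le\sqrt N$ this remains true throughout steps 1 and 2.

## Appendix B: Confinement to the lower hemisphere

We call $\arccos(-2M/N)$ the polar angle. A quantity is *negligible* if it decays faster than any power of $N$.

**Lemma 2.** *Let a state be supported on polar angles at most $\theta'$. Apply fast pulses of total area $\alpha$, separated by undriven evolution. For any fixed $\zeta>0$, the weight beyond $\theta'+\alpha+\zeta$ is negligible. The same holds throughout the no-jump evolution under a slow pulse.*

*Proof.* We use an exponential weight, as in Ref. [17]. On the sector $M$, the norm of $S^+$ is at most

$$
w_M=\sqrt{(N/2-M)(N/2+M+1)}.
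$$

For $M<N/2$ we have $w_M\ge\sqrt N$. Comparison with an integral gives

$$
f(M)=\sum_{M'<M}w_{M'}^{-1}=\arccos(-2M/N)+O(N^{-1/2}).
$$

Set $\mu=N^{1/3}$ and $\Theta=e^{\mu f(S_z)}$. The anti-Hermitian part of $\Theta S_x\Theta^{-1}$ has norm at most $\max_Mw_M\sinh(\mu/w_M)\le\mu+1$. A pulse of area $\alpha$ therefore multiplies $\langle\Theta^2\rangle$ by at most $e^{2(\mu+1)\alpha}$. The detuning and the no-jump damping commute with $\Theta$, and undriven evolution can only lower $M$. Markov's inequality now bounds the weight by $O(e^{-2\mu\zeta})$. ∎

## Appendix C: Proof of Theorem 1

Take $Y=\cos[\lambda(\hat J_1-\hat J_0)]$ with $\lambda=\lambda_0/\Lambda$, where the small constant $\lambda_0$ is fixed below. The assumption $\Lambda\le\sqrt N$ implies $\ell\le\sqrt N$ and, for large $N$, $\nu\le\gamma\sqrt N$.

**The heralded state.** Owing to the random phase, the state after step 2 commutes with $S_z$ for every record. We keep its eigenvalue $M_0$ in a classical register. By Appendix A, at a cost $o(1)$ in trace norm we may take this state $\rho_0$ to be dark, with $M_0=-\frac N2\cos\theta+o(N)$. By Lemma 1, replacing $\hat J_0$ by $-M_0$ changes $m$ by $O(\lambda\Lambda)+o(1)$.

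**The vector $\mathbf D$ stays small.** Let $I=\langle D^+D^-\rangle$. We have the identities

$$
D_x^2+D_y^2=D^+D^--S_z,
$$

$$
S_zD_z+\tfrac12(S^+D^-+S^-D^+)=\mathbf S\cdot\mathbf D=(A-B)(A+B+1).
$$

Also $\langle D^-D^+\rangle\le I+N$ and $\langle(A-B)^2\rangle\lesssim d^2+\ell+\ell^2\lesssim N$. On states with $M\le-N/6$, solving the second identity for $D_z$ therefore gives

$$
\langle\mathbf D^2\rangle\lesssim N+I. \tag{C1}
$$

Hence $\langle\mathbf D^2\rangle\lesssim N$ in $\rho_0$. Pulses conserve $\mathbf D^2$, so $I\lesssim N$ at the start of the free evolution.

By Lemma 2, we may project onto $M\le-N/6$ at that moment with negligible error. The state then keeps this support for the whole time $T$. Equation (1) gives

$$
\dot I=2\gamma\langle D^+S_zD^-\rangle-(\Gamma+\nu)I+\nu\langle S_z+N/2\rangle\le-\tfrac13\gamma NI+\nu N,
$$

and so

$$
I(t)\lesssim Ne^{-\gamma Nt/3}+\nu/\gamma. \tag{C2}
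$$

By Eq. (C1), $\langle\mathbf D^2\rangle\lesssim N$ throughout the free evolution, and hence also after the second pulse.

Since $\frac12\cos(\theta+2\alpha)>\frac16$, Lemma 2 gives $M\le-N/6$ after that pulse, up to negligible weight. From $D^+D^-=b(u+1)$ we then get $\langle b\rangle\lesssim1$. By Lemma 1, we may replace $\hat J_1$ by $-S_z$, measured just after the second pulse. This again costs $O(\lambda\Lambda)+o(1)$.

**Removing the dissipation.** The detuning commutes with the dissipators and can be moved to the end of the free evolution. What remains is the effect of dissipation on $X=e^{i\lambda M_0}e^{-i\lambda\mathbf n\cdot\mathbf S}$, for some unit vector $\mathbf n$.

Each single-atom factor of $X$ is within $O(\lambda)$ of the identity. Single-atom noise thus changes $\langle X\rangle$ at a rate $\lesssim\lambda N(\Gamma+\nu)$. The collective term is

$$
\tfrac\gamma2\big\langle D^+[X,D^-]+[D^+,X]D^-\big\rangle .
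$$

Because $\mathbf D$ transforms as a vector under $\mathbf S$, the commutator $[X,D^-]$ is $X$ times a combination of the components of $\mathbf D$ with coefficients $O(\lambda)$. The same holds for $X^\dagger$. By Cauchy–Schwarz, the collective term is $\lesssim\lambda\gamma\sqrt{I\langle\mathbf D^2\rangle}$. Integrating with Eq. (C2), the total change is

$$
\lesssim\lambda\big(\ell+1+T\sqrt{N\gamma\nu}\big)\le\lambda\Lambda=\lambda_0 .
$$

**The signal.** We have shown that

$$
m(\delta)=\operatorname{Re}\operatorname{Tr}\big[\rho_0\,e^{i\lambda S_z}e^{-i\lambda\mathbf n'\cdot\mathbf S}\big]+O(\lambda_0)+o(1).
$$

Here $\mathbf n'$ is the $z$ axis rotated by the ideal Ramsey sequence. Its tilt $\beta$ obeys $\sin(\beta/2)=\sin\alpha\,|\sin(\delta T/2)|$. In particular, $m(0)=1-O(\lambda_0)-o(1)$.

Choose $\delta_1>0$ such that $\beta=1/(N\lambda)$, which tends to zero. Then $\delta_1T\lesssim\Lambda/(\lambda_0N)$. For one atom,

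$$
e^{i\lambda s^z}e^{-i\lambda\mathbf n'\cdot\mathbf s}=e^{-i\lambda\beta\,\mathbf e\cdot\mathbf s}+O(\lambda^2\beta+\lambda\beta^2),
$$

with $\mathbf e$ a horizontal unit vector. For $N$ atoms the product is therefore $e^{-i\mathbf e\cdot\mathbf S/N}+O(\lambda+\beta)$.

In $\rho_0$ we have $\langle\mathbf S^2\rangle=\langle2\mathbf A^2+2\mathbf B^2-\mathbf D^2\rangle=N^2/4+o(N^2)$. Invariance under $z$-rotations then gives $\langle(\mathbf e\cdot\mathbf S)^2\rangle=\frac18N^2\sin^2\theta+o(N^2)$. Using $\cos y\le1-y^2/3$ for $|y|\le\frac12$, we find

$$
m(\delta_1)\le1-\tfrac1{24}\sin^2\theta+O(\lambda_0)+o(1).
$$

For a sufficiently small fixed $\lambda_0$, the difference $m(0)-m(\delta_1)$ exceeds a positive constant. Equation (2) gives Eq. (3). ∎

## Appendix D: Slow pulses

Let $\Gamma=\nu=0$. Both sub-ensembles keep their maximal spin, so each $J$ has a single dark state $|J\rangle$. Let $P$ project onto these states, and let $Q=1-P$.

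The operator $S^-$ commutes with $D^-$ and so preserves darkness. The standard matrix element for two coupled spins [18] is, with a suitable choice of phases,

$$
S^-|J-1\rangle=a_J|J\rangle,\qquad a_J^2=\big[(N/2+1)^2-J^2\big]h_J,\qquad h_J=\Big(1-\frac{d^2}{J^2}\Big)\frac{2J}{2J+1}.
$$

For $J\ge cN$ we have $h_J=1+O(N^{-1})$ and $h_{J+1}-h_J=O(N^{-2})$. The relation $[S^+,S^-]=2S_z$ then gives

$$
\|QS^+|J\rangle\|^2=2J+a_{J+1}^2-a_J^2=O(1). \tag{D1}
$$

These vectors have different $M$ and are orthogonal. Thus $QS_xP$ has norm $O(1)$ on $J\ge cN$, although $S_x$ has norm $N/2$.

Embed the dark ladder in an auxiliary spin $\mathbf L$ of length $(N+1)/2$, with

$$
L_z|J\rangle=-(J+\tfrac12)|J\rangle,\qquad L^+|J\rangle=\sqrt{(N/2+1)^2-J^2}\,|J-1\rangle .
$$

On $J\ge cN$ we have $PS^+P=L^++G^+$, where $G^+=L^+(\sqrt{h_J}-1)$. Continue $h_J$ as a constant below $cN$. The bounds on $h_J$ show that $G^+$ has commutators of norm $O(1)$ with every component of $\mathbf L$.

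Define $Z=e^{-i\alpha(L_x+G_x)}$, with $G_x=\frac12(G^++G^{+\dagger})$. Differentiating in the interaction picture gives, in operator norm,

$$
Z^\dagger L_zZ=\cos\alpha\,L_z+\sin\alpha\,L_y+O(1). \tag{D2}
$$

For a pulse about $y$, replace $L_y$ by $-L_x$.

**Lemma 3.** *Let $\delta=0$, $\theta'+\alpha<\pi/2$ and $\Omega/(N\gamma)\to0$. Let $\psi$ be a dark unit vector supported on polar angles at most $\theta'$. With probability $1-o(1)$, a slow pulse emits no photon and maps $\psi$ to $Z\psi+o(1)$. The opposite pulse likewise maps $Z\psi$ to $\psi+o(1)$. The errors are uniform in $\psi$.*

*Proof.* Let $W(t)=\exp[-t(i\Omega S_x+\gamma D^+D^-/2)]$, and write $p=PW\psi$ and $q=QW\psi$. By Lemma 2, for some $c>0$ we have $M\le-cN$ up to negligible terms, which we omit. In this region $D^+D^-\ge2cN$ on the range of $Q$. By Eq. (D1),

$$
\frac{d}{dt}\|q\|^2=-\gamma\langle q|D^+D^-|q\rangle+2\Omega\operatorname{Im}\langle q|S_x|p\rangle\le-2c\gamma N\|q\|^2+O(\Omega)\|q\| .
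$$

Hence $\|q\|\lesssim\Omega/(N\gamma)$. Moreover,

$$
\dot p=-i\Omega(L_x+G_x)p+O(\Omega\|q\|).
$$

Integrating up to $t=\alpha/\Omega$ gives $W\psi=Z\psi+o(1)$. The no-jump probability therefore tends to one.

The no-jump propagator of the opposite pulse is the contraction $W^\dagger$. Since $\langle\psi|W^\dagger Z\psi\rangle\to1$, we get $W^\dagger Z\psi=\psi+o(1)$. ∎

## Appendix E: Proof of Theorem 2

**Upper bound.** Purify the protocol, including the light, ancillas and feedback, and call the joint state $\Psi(t)$. The parameter enters only through $-\delta S_z$. Duhamel's formula and the quantum Cramér–Rao bound give

$$
\sqrt F\le2\int\|(S_z-z(t))\Psi(t)\|\,dt
$$

for any real function $z(t)$.

Outside the undriven period choose $z=0$, which contributes $o(NT)$. Inside it choose $z=-N/4$ and fix $\zeta>0$. The condition $M>\zeta N$ implies $b>0$ and $J>\zeta N$. By Eq. (A1), its probability is $o(1)$ after a time $3\ln N/(\zeta\gamma N)=o(T)$. From then on the integrand is at most $(\frac14+\zeta+o(1))N$. Letting $\zeta\to0$ proves (a).

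**The ring.** Fix $\theta,\alpha>0$ with $\theta+\alpha<\pi/2$, and take $R=1$ and $\Omega=\sqrt{N\gamma/T}$. Then $\Omega/(N\gamma)\to0$, and slow pulses and waits both last $o(T)$. For $\delta=O(1/NT)$, the detuning outside the free evolution changes the state by only $o(1)$.

By Appendix A, with probability $1-o(1)$ step 2 prepares $|J_0\rangle$ with known $J_0=\frac N2\cos\theta+o(N)$. Identify $|J_0-l\rangle$ with the function $e^{il\varphi}$ on the circle. The matrix elements of $\mathbf L$ show that

$$
2\mathbf L/N\ \to\ (\sin\theta\cos\varphi,\ \sin\theta\sin\varphi,\ -\cos\theta) \tag{E1}
$$

strongly, where the right side acts by multiplication. The operators are uniformly bounded, so continuous functions of their real linear combinations also converge strongly. Every limiting vector can be approximated by finitely many Fourier modes, so Lemma 3 applies to it.

By Eqs. (D2) and (E1), $Z^\dagger e^{i\delta TL_z}Z$ converges to $e^{ix\sin\varphi}$ up to a constant phase. By Lemma 3 this operator describes step 3, since dark states only acquire phases during $T$. The final count returns $J$ with probability $1-o(1)$, and the parity $Y$ acts as the shift $\varphi\to\varphi+\pi$. For a normalized input $\Phi(\varphi)$ we obtain

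$$
m\to\int_0^{2\pi}\frac{d\varphi}{2\pi}\,\overline{\Phi(\varphi+\pi)}\,\Phi(\varphi)\,e^{2ix\sin\varphi}. \tag{E2}
$$

The heralded ring has $\Phi=1$, which gives Eq. (4). As $x\to0$, $\arccos\mathcal J_0(2x)\sim\sqrt2\,x$. Equation (2) thus yields

$$
\liminf_{N\to\infty} \frac{F}{N^2T^2}\ge\tfrac12\sin^2\alpha\sin^2\theta .
$$

This approaches $\frac18$ as $\theta=\alpha\uparrow\pi/4$.

**The filter.** An interrupted burst follows the path

$$
|J,-J\rangle\xrightarrow{\ \pi\ }|J,J\rangle\xrightarrow{\text{click}}|J,J-1\rangle\xrightarrow{\ \pi\ }|J,-J+1\rangle\xrightarrow{\text{click}}|J,-J\rangle .
$$

Both clicks have rate $2\gamma J$. No $J$-dependent phase arises, because

$$
D^-e^{-i\pi S_x}D^-e^{-i\pi S_x}|J\rangle=(-1)^ND^-D^+|J\rangle=(-1)^N2J|J\rangle .
$$

After $k$ cycles with total waiting time $U$, the Kraus operator on dark states is therefore $(2\gamma J)^ke^{-\gamma JU}$, up to a global sign.

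Between steps 2 and 3, apply a slow pulse $\alpha$ about $y$, then $k$ cycles, and then the opposite slow pulse. By Eqs. (D2) and (E1), in the tilted frame

$$
J/N\to\bar\jmath\,(1+r\cos\varphi),\qquad \bar\jmath=\tfrac12\cos\alpha\cos\theta,\qquad r=\tan\alpha\tan\theta<1 .
$$

With $v=N\gamma U\bar\jmath$, the ring becomes

$$
\Phi(\varphi)\propto(1+r\cos\varphi)^ke^{-vr\cos\varphi}.
$$

Accept the state if $|v-k|\le1$. The limiting law of $v$ is a mixture of gamma distributions of shape $2k$. The acceptance probability thus tends to some $p_k>0$, independent of $N$.

After a rejection, count again and retry. The new $J_0$ differs from the old one by $O(1)$ in probability, so the same analysis applies. A fixed number of attempts makes the failure probability as small as desired, and on failure we set $Y=0$. We also abort if $U>t_b$, which has probability $o(1)$. The total preparation time is then $o(T)$.

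Now take $k$ large, after the limit $N\to\infty$. Write $y=r\cos\varphi$. The function $(1+y)e^{-y}$ has a unique, nondegenerate maximum at $y=0$. By Laplace's method, an accepted $|\Phi|^2$ concentrates equally at $\varphi=\pm\pi/2$, with width $O(k^{-1/2})$. On that scale,

$$
\frac{\Phi(\varphi+\pi)}{\Phi(\varphi)}=\exp\big[2(v-k)y+O(k|y|^3)\big]\to1 .
$$

Equation (E2) therefore tends to $\cos2x$, uniformly over accepted $v$.

Applying Eq. (2) at $x=\pi/4$ brings the lower bound on $F/(N^2T^2)$ arbitrarily close to $\sin^2\alpha\sin^2\theta$. Taking $\theta=\alpha$ close to $\pi/4$ proves (b). ∎
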